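\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Exp}{{\mathbb E}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\oh}{{\mathrm o}}
\newcommand{\Oh}{{\mathrm O}}
\newcommand{\Fb}{\overline F}
\newcommand{\Gb}{\overline G}
\newcommand{\Hb}{\overline H}
\newcommand{\proof}{\noindent{\it Proof}.\ }
\newcommand{\halmos}{\hfill$\Box$\medskip}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]

\begin{document}

\begin{center}
{\Large\bf Sharp Tail Asymptotics for Total Times under RESTART}\\[.2in]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A job of random length $T$ is started afresh after each failure. Apart from the regularly varying case, the tail of its total time has been known only on a logarithmic scale. We show that for every unbounded $T$ and every failure time $U$ with finite mean, the tail is asymptotically equivalent to an explicit mixture of exponentials. We then determine how far the finite mean can be dispensed with. If $T$ has a Weibull-like tail with exponent $\eta$, the mixture formula holds for all $U$ with a finite $p$th moment if and only if $\eta\ge 3(1-p)$. For regularly varying $U$ with infinite mean we obtain sharp asymptotics for every $T$. The main tool is a Cram\'er--Lundberg approximation with a relative error bound that holds, with an absolute constant, for all failure distributions.
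\end{abstract}

\section{Introduction}

Under the RESTART policy, a failure destroys all the work done on a job. Let the task time $T$ have distribution $F$, and let the successive times to failure $U,U_1,U_2,\ldots$ have distribution $G$. We assume throughout that these variables are independent and strictly positive, and that $F$ and $G$ have unbounded supports. Densities and moments are assumed only where stated. The total time is
$$X=T+S(T),\qquad S(t)=\sum_{i=1}^{N(t)}U_i,\qquad N(t)=\inf\{n\ge0:\ U_{n+1}>t\}.$$
Its tail is $\Hb(x)=\int\Hb_t(x)\,F(\dd t)$, where $\Hb_t(x)=\Prob(t+S(t)>x)$ is nondecreasing in $t$.

Following Sheahan {\em et al.}~\cite{SLFA}, Asmussen, Fiorini, Lipsky, Rolski \& Sheahan~\cite{AFLRS} studied $\Hb$ when $F,G$ have densities and $\Exp U=1/\mu<\infty$. They placed $\Hb(x)$ asymptotically between the two quantities $\Exp\exp\{-(1\pm\epsilon)\mu\Gb(T)x\}$. This gives sharp asymptotics in a regularly varying case (their Theorem 2.2). For the four combinations of Weibull-like and power-like $F,G$, their Theorem 2.1 gives the asymptotics of $\log\Hb$ in three cases and of $\log(-\log\Hb)$ in the fourth. The removal of the $\pm\epsilon$ is raised as a problem in their concluding Remark E.

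Jelenkovi\'c \& Tan~\cite{JT}, whose model also has repair periods, went further under a relation $1/\Fb\approx\Phi(1/\Gb)$. They obtain sharp asymptotics of the total time when $\Phi$ is regularly varying and $\Exp U<\infty$. When $\log\Phi$ is slowly or regularly varying they obtain logarithmic asymptotics under side conditions, and in particular they replace the double logarithm above by a single one. We know of no sharp result for unbounded $T$ outside regular variation.

To describe ours, put
$$m(t)=\Exp\min(U,t),\qquad b(t)=\Exp[U;\,U\le t]=m(t)-t\Gb(t).$$
When $G(t)>0$, define the Cram\'er root $\gamma(t)>0$ and the constants $B(t),C(t)$ as in \cite{AFLRS}:
$$\int_{(0,t]}\e^{\gamma(t)u}G(\dd u)=1,\qquad B(t)=\int_{(0,t]}u\e^{\gamma(t)u}G(\dd u),\qquad C(t)=\frac{\Gb(t)}{\gamma(t)B(t)}.$$
Fix any $t_0$ with $G(t_0)>0$ and let
$$I(x)=\int_{[t_0,\infty)}\e^{-\gamma(t)x}F(\dd t),\qquad
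I^*(x)=\int_{[t_0,\infty)}C(t)\e^{-\gamma(t)(x-t)^+}F(\dd t).$$
We show that $\Hb\sim I\sim I^*$ for {\em every} $F$ as soon as $\Exp U<\infty$. This is a short deduction from the two-sided Lundberg inequality, which is already in \cite{AFLRS}. The point is to keep $\gamma(t)$ and not replace it by $\mu\Gb(t)$. The difference shows in the simplest examples:

\begin{Cor}\label{C:ex}
If $\Fb(t)=\e^{-t}$ and $\Gb(t)=\min(1,t^{-2})$, then
$$\Hb(x)\sim\sqrt{\frac{2\pi}{3\e}}\;x^{1/6}\exp\Bigl\{-\frac32x^{1/3}\Bigr\}\sim\e^{-1/2}\,\Exp\e^{-\mu\Gb(T)x}.$$
\end{Cor}

Most of the paper concerns the question whether $\Hb\sim I^*$ holds with no hypothesis on $G$. For $\Fb(t)=\exp\{-t^\eta\}$ the answer turns out to be yes if $\eta\ge3$ and no if $\eta<3$. The positive results rest on the following estimate.

\begin{Th}\label{T:key}
There is an absolute constant $K$ with the following property. Let $G$ be arbitrary, let $0<h\le t$ with $G(h)>0$, let $y>0$, and put
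$$\delta=\frac{m(t)}{b(h)}\sqrt{\frac ty}.$$
If $\gamma(t)h\le1$ and $\delta\le1$, then
$$\left|\frac{\Prob(S(t)>y)}{C(t)\e^{-\gamma(t)y}}-1\right|\le K\bigl(\gamma(t)h+\delta\bigr).$$
\end{Th}

Uniform renewal theorems such as that of Blanchet \& Glynn~\cite{BG} assume uniform moment bounds and a uniform non-lattice condition. Neither is available here: $G$ may be lattice, and the tilted mean $B(t)$ tends to infinity when $\Exp U=\infty$.

The results on $\Hb$ are stated in Section~\ref{S:main}. Section~\ref{S:geom} treats the finite mean case and Section~\ref{S:key} proves Theorem~\ref{T:key}. Section~\ref{S:inf} deals with infinite means, Section~\ref{S:int} evaluates the integrals, and Section~\ref{S:rem} collects some remarks.

\section{Statement of Main Results}\label{S:main}

The first theorem applies in particular when $\Exp U<\infty$, since $m$ then has a finite positive limit.

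\begin{Th}\label{T:allF}
For a given $G$, the relation $\Hb(x)\sim I(x)$ holds for every $F$ if and only if $m$ is slowly varying. In that case also $\Hb(x)\sim I^*(x)$.
\end{Th}

Write $M(t)=m(t)/\Gb(t)$; this is the mean total time of a job of length $t$. The next result adds a converse to the sufficient conditions for regular variation in \cite{AFLRS,JT}.

\begin{Cor}\label{C:rv}
Let $m$ be slowly varying and $\theta\ge0$. Then $\Hb(x)$ is regularly varying with index $-\theta$ if and only if $\Prob(M(T)>x)$ is, and then
\begin{equation}\label{rv}
\Hb(x)\sim\Gamma(1+\theta)\,\Prob(M(T)>x).
\end{equation}
\end{Cor}

We use the classes of \cite{AFLRS}, defined here through tails, with all parameters in $(0,\infty)$:
$$\mathcal F_1:\ -\log\Fb(t)\sim\alpha t^\eta,\qquad \mathcal F_2:\ -\log\Fb(t)\sim\alpha\log t,$$
$$\mathcal G_1:\ -\log\Gb(t)\sim\beta t^\nu,\qquad \mathcal G_2:\ -\log\Gb(t)\sim\beta\log t.$$
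In the following theorem, $p=0$ means that nothing is assumed about $G$.

\begin{Th}\label{T:threshold}
Let $p\ge0$.\\
{\rm (i)} If $F\in\mathcal F_1$ and $\eta\ge3(1-p)$, then $\Hb\sim I^*$ for every $G$ with $\Exp U^p<\infty$.\\
{\rm (ii)} If $F\in\mathcal F_1$ and $\eta<3(1-p)$, there is a $G$ with a density and $\Exp U^p<\infty$ such that $\Hb$ is asymptotically equivalent neither to $I^*$ nor to any log-convex function. In particular it is not equivalent to any mixture of exponentials.\\
{\rm (iii)} If $F\in\mathcal F_1$ and $G\in\mathcal G_2$, then $\Hb\sim I^*$ for all values of the parameters.\\
{\rm (iv)} If $\Exp\exp\{\epsilon T^3\}<\infty$ for some $\epsilon>0$, then $\Hb\sim I^*$ for every $G$.
\end{Th}

For regularly varying $\Gb$ there is again a formula valid for all $F$. Indices $-\beta\le-1$ are covered by Theorem~\ref{T:allF}. For $0<\beta<1$, define $\lambda>0$ and a random variable $Z\ge1$ by
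\begin{equation}\label{lambda}
\int_0^1(\e^{\lambda u}-1)\beta u^{-\beta-1}\dd u=1,\qquad
\Exp\e^{-sZ}=\frac{\e^{-s}}{1+\int_0^1(1-\e^{-su})\beta u^{-\beta-1}\dd u},
\end{equation}
and put $\Psi(v)=\e^{\lambda v}\Prob(Z>v)$. The law of $Z$ is due to Darling~\cite{Da}. Its role as the weak limit for the longest gap of a renewal process is due to Lamperti~\cite{La}; see also Godr\`eche {\em et al.}~\cite{GMS}, who discuss its exponential tail.

\begin{Th}\label{T:stable}
Let $\Gb$ be regularly varying with index $-\beta\in(-1,0)$. Then $\Psi(v)\to1/\beta$ as $v\to\infty$, and for every $F$,
$$\Hb(x)\sim\int_{[t_0,\infty)}\Psi(x/t)\,\e^{-\gamma(t)x}F(\dd t).$$
If $F\in\mathcal F_1$, then $\Hb(x)\sim I(x)/\beta$.
\end{Th}

With some smoothness the integrals can be evaluated. This gives sharp counterparts of the four parts of Theorem 2.1 of \cite{AFLRS}, for all values of the parameters. In parts (1:1) and (1:2) we assume that for large $t$, $F$ has a density $f(t)=\ell(t)\e^{-\alpha t^\eta}$ with $\ell$ regularly varying, and $G$ has a positive $C^1$ density $g$. We write $t_x$ for the largest solution of $\alpha\eta t^{\eta-1}+x\gamma'(t)=0$.

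\begin{Th}\label{T:four}\mbox{}\\
{\rm (1:1)} Let $-tg'(t)/g(t)\sim\beta\nu t^\nu$. If $\eta>\nu$, then
$$\Hb(x)\sim\sqrt{\frac{2\pi}{\alpha\eta\beta\nu}}\;t_x^{1-(\eta+\nu)/2}f(t_x)\,\e^{-\gamma(t_x)x}.$$
Otherwise \eqref{rv} holds, with $\theta=\alpha/\beta$ if $\eta=\nu$ and $\theta=0$ if $\eta<\nu$.\\
{\rm (1:2)} Let $-tg'(t)/g(t)\to\beta+1$ with $\beta>0$. Then
$$\Hb(x)\sim\frac1{\min(\beta,1)}\sqrt{\frac{2\pi}{\alpha\eta(\eta+\max(\beta,1))}}\;t_x^{1-\eta/2}f(t_x)\,\e^{-\gamma(t_x)x}.$$
{\rm (2:1)} Let $\Fb$ be regularly varying with index $-\alpha$ and $G\in\mathcal G_1$. Then $\Hb(x)\sim\Fb\bigl((\beta^{-1}\log x)^{1/\nu}\bigr)$.\\
{\rm (2:2)} Let $\Fb,\Gb$ be regularly varying with indices $-\alpha,-\beta$. If $\beta\ge1$, then \eqref{rv} holds with $\theta=\alpha/\beta$. If $\beta<1$, then $\Hb(x)\sim\Exp Z^\alpha\,\Fb(x)$.
\end{Th}

The cases where $\Exp U<\infty$ and $\Hb$ is regularly varying are essentially in \cite{AFLRS,JT} and are listed for completeness. Finally, on the logarithmic scale a single formula needs no regularity. Let $\Lambda(t)=-\log\Prob(T\ge t)$.

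\begin{Prop}\label{P:log}
If $t\gamma(t)=\oh(\Lambda(t))$, then
$$-\log\Hb(x)\sim J(x):=\inf_{t\ge t_0}\{\Lambda(t)+x\gamma(t)\}.$$
The hypothesis holds for every $F$ if $G$ is as in Theorem~\ref{T:stable} or $m$ is slowly varying. It holds for every $G$ if $T$ has a finite exponential moment.
\end{Prop}

\section{Geometric Sums. Slowly Varying Truncated Mean}\label{S:geom}

For fixed $t$ we often write $\gamma,B,C$ for $\gamma(t),B(t),C(t)$. Let $\widetilde G$ be the probability distribution $\e^{\gamma u}G(\dd u)$ on $(0,t]$. Its mean is $B$.

\begin{Lemma}\label{L:basic}
If $G(t)>0$, then
\begin{equation}\label{chain}
b(t)\le\frac{\Gb(t)}{\gamma(t)}\le B(t)\le m(t),\qquad \frac{b(t)}{m(t)}\le C(t)\le1,
\end{equation}
\begin{equation}\label{lund}
\e^{-\gamma(t)x}\le\Hb_t(x)\le\e^{-\gamma(t)(x-t)^+},\qquad x\ge0.
\end{equation}
\end{Lemma}

\proof We have $\Gb(t)=\int_{(0,t]}(\e^{\gamma u}-1)G(\dd u)$. The first two inequalities in \eqref{chain} therefore follow from $z\le\e^z-1\le z\e^z$. The third follows from $B-b(t)=\int_{(0,t]}u(\e^{\gamma u}-1)G(\dd u)\le t\Gb(t)$, and the bounds on $C$ are consequences.

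Inequality \eqref{lund} is Lundberg's, cf.\ \cite[Corollary 3.1]{AFLRS}. It is trivial for $x<t$. For $y=x-t\ge0$, the event $S(t)>y$ says that the walk $U_1+\cdots+U_n$ passes $y$ using only steps $\le t$. By a change of measure its probability is $\Exp\e^{-\gamma R}$, where $R\in(y,y+t]$ is the first position above $y$ of a walk with step distribution $\widetilde G$.\halmos

The function $\gamma$ is nonincreasing, and it tends to $0$ by \eqref{chain}. Hence
\begin{equation}\label{heavy}
\Hb(x)\ge I(x)\ge\Fb(t)\e^{-\gamma(t)x}\quad(t\ge t_0),
\end{equation}
so that $\Hb$ and $I$ decay more slowly than any exponential. For fixed $t_1\ge t_0$, the range $t\le t_1$ contributes $\Oh(\e^{-\gamma(t_1)x})$ to each of $\Hb,I,I^*$. {\em Bounded ranges of $t$ may therefore be discarded}, and we do so without comment.

\medskip\noindent{\em Proof of Theorem} \ref{T:allF}.
Since $m(t)=\int_0^t\Gb(u)\,\dd u$, we have
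$$m(2t)-m(t)\le t\Gb(t)\le2\bigl(m(t)-m(t/2)\bigr).$$
Thus $m$ is slowly varying if and only if $t\Gb(t)/m(t)\to0$. In that case $b\sim m$, and \eqref{chain} gives
\begin{equation}\label{sv}
\gamma(t)\sim1/M(t),\qquad t\gamma(t)\to0,\qquad B(t)\sim m(t),\qquad C(t)\to1.
\end{equation}
By \eqref{lund}, the ratios of the integrands of $\Hb,I,I^*$ then tend to $1$ as $t\to\infty$, uniformly in $x\ge0$. This proves sufficiency.

If $m$ is not slowly varying, \eqref{chain} gives $c>0$ and $t_0<t_1<t_2<\cdots\to\infty$ with $t_n\gamma(t_n)\ge c$. Passing to a subsequence, we may assume $\exp\{-\gamma(t_{n-1})t_n/2\}\le1/(n+1)!$. Let $F$ have masses $w_n$ proportional to $1/n!$ at the points $t_n$, $n\ge1$. Then $\Hb(t_n/2)\ge w_n$, whereas $I(t_n/2)\le(\e^{-c/2}+\oh(1))w_n$.\halmos

\noindent{\em Proof of Corollary} \ref{C:rv}.
The function $I$ is the Laplace--Stieltjes transform of $A(s)=\Prob(T\ge t_0,\gamma(T)\le s)$. By Karamata's Tauberian theorem \cite[Theorem 1.7.1$'$]{BGT}, $I(x)$ is regularly varying with index $-\theta$ if and only if $A(1/x)$ is, and then $I(x)\sim\Gamma(1+\theta)A(1/x)$. By \eqref{sv}, for each $\epsilon>0$ and all large $x$,
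$$\Prob\bigl(M(T)>(1+\epsilon)x\bigr)\le A(1/x)\le\Prob\bigl(M(T)>(1-\epsilon)x\bigr).$$
So if either of $A(1/x)$ and $\Prob(M(T)>x)$ is regularly varying, the two are equivalent.\halmos

\section{Proof of Theorem \ref{T:key}}\label{S:key}

In this section $K$ and $c$ are positive absolute constants that may change from line to line, and all $\Oh$-constants are absolute. We write $\hat q(\theta)=\int\e^{i\theta v}q(v)\,\dd v$ and $q_a(v)=q(v/a)/a$. Let $\mathcal B$ be the class of continuous integrable $q$ such that $\hat q$ vanishes outside $[-1/h,1/h]$. Put $\kappa=b(h)/m(t)$. By \eqref{chain},
\begin{equation}\label{kappa}
\kappa\le b(h)/B,\qquad\kappa\le C\le1,\qquad t/y=\delta^2\kappa^2.
\end{equation}

Let $(Y_s)$ be a compound Poisson process with rate $1$ and jump distribution $\widetilde G$. The main step is to stop $Y$ before it reaches $y$, in such a way that its position is spread out smoothly on all scales from $h$ to $t/\delta$. The spreading comes from the small jumps that accumulate while $Y$ waits for a large one. What counts as large depends on the scale, so the scales are treated one after another.

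\begin{Lemma}\label{L:smooth}
After adding independent Poisson processes to the filtration, there is a finite stopping time $\tau$ such that $\Prob(Y_\tau>y)\le12\delta\kappa^2$ and
$$\int\Bigl|\frac{\dd}{\dd v}\Exp q(v+Y_\tau)\Bigr|\,\dd v\le\frac{K\delta}{t}\|q\|_1\qquad\mbox{for all }q\in\mathcal B.$$
\end{Lemma}

\proof {\em One scale.} Let $a\ge h$. Jumps larger than $a$ occur at rate at most $B/a$. Add an independent Poisson stream of jumps of size zero, so that the two kinds together have rate exactly $B/a$. An {\em $a$-cycle} lasts up to and including the next jump of either kind.

The increment of $Y$ over an $a$-cycle is $a\xi+\xi'$, where $\xi'$ is the final jump and $a\xi$ is the sum of the earlier ones. The variables $\xi,\xi'$ are independent, and
$$\Exp\e^{i\theta\xi}=\frac1{1+\psi(\theta)},\qquad\psi(\theta)=\int_{(0,1]}(1-\e^{i\theta s})\,\Pi(\dd s),$$
where $\Pi$ is the image under $u\mapsto u/a$ of $(a/B)\widetilde G$ restricted to $(0,a]$. Let $\pi_j=\int s^j\,\Pi(\dd s)$. Then $\pi_2\le\pi_1\le1$, and $\pi_1\ge\kappa$ by \eqref{kappa}. Hence $\xi$ has mean $\pi_1$ and variance $w=\pi_2+\pi_1^2\in[\kappa^2,2]$. Also $\Exp\xi'=a(1-\pi_1)$ and $0\le\xi'\le t$. Thus
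\begin{equation}\label{cycle}
\Exp(a\xi+\xi')=a,\qquad{\rm Var}(a\xi+\xi')\le2a^2+ta.
\end{equation}

For $|\theta|\le2$ we have ${\rm Re}\,\psi(\theta)\ge c\theta^2\pi_2$ and $|{\rm Im}\,\psi(\theta)|\ge c|\theta|\pi_1$. Therefore $|1+\psi(\theta)|^2\ge1+c\theta^2w$. The characteristic function $\chi$ of $\xi-\pi_1$ moreover satisfies
$$\Bigl|\frac{\chi'}{\chi}\Bigr|=\frac{|(\psi'+i\pi_1)+i\pi_1\psi|}{|1+\psi|}\le|\theta|\pi_2+|\theta|\pi_1^2=|\theta|w.$$
It follows that for all integers $n\ge0$,
\begin{equation}\label{annulus}
|\chi^n|+|(\chi^n)'|\le(1+2nw)\e^{-cnw}\le K\e^{-cn\kappa^2}\qquad\mbox{on }\ \tfrac12\le|\theta|\le2.
\end{equation}

{\em The stopping time.} Choose the integer $d\ge0$ with $a_0:=2^dh\in[t/\delta,2t/\delta)$, and put
$$a_j=2^{-j}a_0,\qquad n_j=\Bigl\lfloor\frac{2^{j/2}y}{5a_0}\Bigr\rfloor,\qquad1\le j\le d.$$
Run $n_1$ $a_1$-cycles, then $n_2$ $a_2$-cycles, and so on up to $j=d$. Let $\tau$ be the time when the last one ends ($\tau=0$ if there are none). The increments over different cycles are independent. By \eqref{cycle} and $t\le a_0$,
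$$\Exp Y_\tau=\sum_jn_ja_j\le\frac y5\sum_{j\ge1}2^{-j/2}\le\frac y2,\qquad{\rm Var}\,Y_\tau\le3a_0\cdot\frac y2.$$
By \eqref{kappa}, $a_0/y\le2\delta\kappa^2$. Chebyshev's inequality gives $\Prob(Y_\tau>y)\le6a_0/y\le12\delta\kappa^2$. Since $\delta\le1$, we also get
\begin{equation}\label{nj}
n_j\kappa^2\ge2^{j/2}/10-1.
\end{equation}

{\em Summing over scales.} Fix an even Schwartz function $k$ with $\hat k=1$ on $[-1,1]$ and $\hat k=0$ outside $[-2,2]$. Put $\Delta=k-k_2$. Then $\hat\Delta$ is supported in $\frac12\le|\theta|\le2$, and
$$k_h=k_{a_0}+\sum_{j=1}^d\Delta_{a_j}.$$
Let $L$ be the law of $Y_\tau$. Let $L_j$ be the law with characteristic function $\chi^{n_j}$, where $\chi$ belongs to the scale $a=a_j$. Dilated by $a_j$, it is a convolution factor of $L$. Convolution with a probability measure does not increase the $L^1$ norm, so
$$\|(\Delta_{a_j}*L)'\|_1\le a_j^{-1}\|\Delta'*L_j\|_1\le Ka_j^{-1}\e^{-cn_j\kappa^2}.$$
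In the last step we used \eqref{annulus} and the inequality $\|q\|_1\le K(\|\hat q\|_2+\|\hat q'\|_2)$, which follows from Cauchy--Schwarz and Plancherel. By \eqref{nj},
$$\|(k_h*L)'\|_1\le\frac K{a_0}\Bigl(1+\sum_{j\ge1}2^j\exp\{-c2^{j/2}\}\Bigr)\le\frac{K\delta}t.$$
Finally, $q=q*k_h$ for $q\in\mathcal B$. Hence $v\mapsto\Exp q(v+Y_\tau)$ is the convolution of $q$ with the reflection of $k_h*L$, and the lemma follows.\halmos

The next lemma is a crude form of the extremal functions of Graham \& Vaaler~\cite{GV}.

\begin{Lemma}\label{L:major}
Let $\phi(v)=\gamma\e^{-\gamma v}1_{\{v>0\}}$, where $\gamma h\le1$. There are $\phi^\pm\in\mathcal B$ with $\phi^-\le\phi\le\phi^+$ everywhere, $\int\phi^\pm=1+\Oh(\gamma h)$ and $\|\phi^\pm\|_1\le K$.
\end{Lemma}

\proof Fix a Schwartz probability density $\omega$ with $\hat\omega$ supported in $[-1,1]$. Let $\rho$ be its convolution with $1/(1+v^2)$. Then $\rho(v)\ge c/(1+v^2)$, so $|1_{\{v>0\}}-\int_{-\infty}^v\omega|\le K\rho(v)$ for all $v$. Now $\phi(v)=\int1_{\{v>s\}}\,\dd\phi(s)$, where the signed measure $\dd\phi$ has total variation $2\gamma$. So we may take $\phi^\pm=\phi*\omega_h\pm Kh\,\rho_h*|\dd\phi|$.\halmos

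\noindent{\em Proof of Theorem} \ref{T:key}.
Let $V=\sum_{n\ge0}\widetilde G^{*n}$. Then $\Prob(S(t)\in\dd v)=\Gb(t)\e^{-\gamma v}V(\dd v)$, and $V$ is the expected occupation measure of $Y$. The ratio to be estimated is therefore
$$W:=\frac{\Prob(S(t)>y)}{C\e^{-\gamma y}}=B\int\phi(v-y)\,V(\dd v)=B\,\Exp\int_0^\infty\phi(Y_s-y)\,\dd s.$$
The times $s<\tau$ contribute only if $Y$ has passed $y$ by time $\tau$. By the strong Markov property at the passage time, their contribution is at most
$$\Prob(Y_\tau>y)\,B\gamma\int\e^{-\gamma v}V(\dd v)=\frac{\Prob(Y_\tau>y)}{C}\le12\delta.$$
The times $s\ge\tau$ contribute $B\int\Exp\phi(v+Y_\tau-y)\,V(\dd v)$. Let $V^*$ be $V$ plus $1/B$ times Lebesgue measure on $(-\infty,0)$. Replacing $V$ by $V^*$ adds at most $\Prob(Y_\tau>y)$, so
\begin{equation}\label{W}
W=B\int\Exp\phi(v+Y_\tau-y)\,V^*(\dd v)+\Oh(\delta).
\end{equation}
By Wald's identity, $v\le BV[0,v]\le v+t$ for $v\ge0$. Thus $BV^*(\dd v)=\dd v+\dd D(v)$ on the whole line, for a function $D$ with $0\le D\le t$. Integration by parts gives
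$$\Bigl|B\int q\,\dd V^*-\int q(v)\,\dd v\Bigr|\le t\|q'\|_1$$
for all $C^1$ functions $q$ with $q,q'$ integrable. Apply this to $q^\pm(v)=\Exp\phi^\pm(v+Y_\tau-y)$. Lemmas~\ref{L:smooth} and~\ref{L:major} give $B\int q^\pm\dd V^*=1+\Oh(\gamma h+\delta)$. The main term of \eqref{W} lies between these two numbers.\halmos

\section{Proofs: Failure Times with Infinite Mean}\label{S:inf}

\begin{Lemma}\label{L:crit}
Let $s>1$, and suppose that for large $t$ there is $h(t)\in[t_0,t]$ with
$$\gamma(t)h(t)\to0,\qquad m(t)/b(h(t))=\oh\bigl(t^{(s-1)/2}\bigr).$$
If
\begin{equation}\label{negl}
\Fb(x^{1/s})=\oh(\Hb(x)),
\end{equation}
then $\Hb\sim I^*$. Condition \eqref{negl} holds if $F\in\mathcal F_1$ and $\gamma(t)=\oh(t^{\eta-s})$.
\end{Lemma}

\proof If $t$ is large and $x\ge t^s$, then $y=x-t\ge t^s/2$. By Theorem~\ref{T:key}, the ratio of the integrands of $\Hb$ and $I^*$ therefore tends to $1$ as $t\to\infty$, uniformly in $x\ge t^s$. Both integrands are at most $1$, so the range $t>x^{1/s}$ is negligible by \eqref{negl}.

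For the last statement put $u=x^{1/s}$. By \eqref{heavy},
$$\Hb(x)\ge\Fb(u/2)\e^{-\gamma(u/2)u^s}=\exp\{-(\alpha2^{-\eta}+\oh(1))u^\eta\},$$
while $\Fb(u)=\exp\{-(\alpha+\oh(1))u^\eta\}$.\halmos

\noindent{\em Proof of Theorem} \ref{T:threshold}(i), (iii), (iv).
In (i), the case $p\ge1$ is covered by Theorem~\ref{T:allF}. For $0\le p<1$ we have $\Gb(t)=\oh(t^{-p})$. Hence $m(t)=\oh(t^{1-p})$, and $\gamma(t)=\oh(t^{-p})$ by \eqref{chain}. Apply Lemma~\ref{L:crit} with $h=t_0$ and $s=3-2p$, noting that $\eta-s\ge-p$.

In (iv), take $p=0$ in this argument. Now $\Fb(x^{1/3})=\Oh(\e^{-\epsilon x})$, so \eqref{negl} follows from \eqref{heavy}.

In (iii) we may assume $\beta\le1$. Then $m(t)\le t^{1-\beta+\oh(1)}$, and for each $\epsilon\in(0,1)$,
$$b(t)\ge t^{1-\epsilon}\bigl(\Gb(t^{1-\epsilon})-\Gb(t)\bigr)=t^{(1-\epsilon)(1-\beta)+\oh(1)}.$$
So $b(t)$ and $m(t)$ are both $t^{1-\beta+\oh(1)}$, and $\gamma(t)=t^{-1+\oh(1)}$ by \eqref{chain}. Lemma~\ref{L:crit} applies with $h(t)=t^{1-\epsilon}$ and $s=1+3\epsilon$, where $0<3\epsilon<\min(\eta,1)$.\halmos

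\noindent{\em Proof of Theorem} \ref{T:threshold}(ii).
We construct $G$ so that $\Hb$ has flat steps arbitrarily far out. Choose $\sigma\in(p,1)$ with $\eta<3(1-\sigma)$. We can then choose $\zeta$ with
\begin{equation}\label{zeta}
\max(1,\eta+\sigma)<\zeta<\min(\eta+1,\,3-2\sigma).
\end{equation}
For $n\ge2$ let $a_n=2^{n!}$, and take $\epsilon_n\in(0,1]$ so small that $\Prob(a_n-\epsilon_n<T<a_n)\le\Fb(2a_n)$. Let $G$ spread mass $r_n=ca_n^{-\sigma}$ uniformly over each of the intervals
$$[a_n-\epsilon_n,a_n]\quad\mbox{and}\quad[2a_n,2a_n+1],$$
where $c$ is the normalizing constant. Then $\Exp U^p<\infty$. Below $n\to\infty$, and we write
$$a=a_n,\qquad d=2a_{n-1}+1=a^{\oh(1)},\qquad w=d/r_n=a^{\sigma+\oh(1)}.$$

{\em The law of $S(t)$ for $a\le t\le2a$.} A failed attempt is either short (at most $d$) or long (in $[a-\epsilon_n,a]$). The number $N'$ of long failed attempts satisfies $\Prob(N'\ge j)=q^j$, where $q=r_n/(r_n+\Gb(a))\to1/2$. Thus $S(t)$ has the law of $R_{N'}$, where
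$$R_j=D_0+\sum_{i=1}^j(A_i+D_i).$$
Here $N'$, the $A_i$ and the $D_i$ are independent, $A_i$ is uniform on $[a-\epsilon_n,a]$, and $D_i$ is the total length of a run of short attempts. Each attempt ends such a run with probability at least $r_n$, so $\Prob(D_i>z)\le\e^{-z/w}$.

Put $e_j=\Exp R_j$. The difference $e_{j+1}-e_j$ does not depend on $j$ and is $\sim a$. Let $k$ be any integer sequence with $k\sim a^{\zeta-1}$. For each fixed real $\theta$, the tail bound on $D_i$ and $w=\oh(a)$ give
\begin{equation}\label{mgf}
\max_{j\le k}\Exp\e^{\theta(R_j-e_j)/a}\le\exp\{\Oh(kw^2/a^2)\}\to1,
\end{equation}
because $\zeta<3-2\sigma$. Suppose $0.1a\le y-e_{k-1}\le0.9a$. By \eqref{mgf}, $\Prob(R_k>y)\to1$. Likewise, for any fixed $\theta>0$ and large $n$, we have $\Prob(R_{k-i}>y)\le2\e^{-\theta i/10}$ for $1\le i\le k$. Since
$$q^k\,\Prob(R_k>y)\le\Prob(S(t)>y)\le q^k\Bigl(1+\sum_{i=1}^kq^{-i}\,\Prob(R_{k-i}>y)\Bigr)$$
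and $\theta$ is arbitrary, we obtain
\begin{equation}\label{stair}
\Prob(S(t)>y)\sim q^k\qquad\mbox{uniformly for }\ 0.1a\le y-e_{k-1}\le0.9a.
\end{equation}

{\em Mixing over $t$.} Let $1.2a\le x-e_{k-1}\le1.9a$, so that $x\sim a^\zeta$. By \eqref{stair}, the range $a\le t\le1.1a$ contributes to $\Hb(x)$ the amount
\begin{equation}\label{mainterm}
(1+\oh(1))\,\Prob(a\le T\le1.1a)\,q^k=\exp\{-(\alpha+\oh(1))a^\eta\},
\end{equation}
where we used $\zeta-1<\eta$. The ranges $t>1.1a$ and $a-\epsilon_n<t<a$ together contribute at most $2\Fb(1.1a)$, which is negligible. For $t\le a-\epsilon_n$, note that $G$ has no mass in $(d,a-\epsilon_n]$, so that $\gamma(a-\epsilon_n)=\gamma(d)\ge\Gb(d)/m(d)\ge1/w$. Hence
$$\Hb_t(x)\le\e^{-(x-a)/w}=\exp\{-a^{\zeta-\sigma+\oh(1)}\},$$
which is negligible because $\zeta-\sigma>\eta$. So $\Hb(x)$ is equivalent to the left side of \eqref{mainterm}.

Now put $x_i=e_{k-1}+(1.25+i/2)a$ for $i=0,1,2$. The result just proved applies to $x_0$ and $x_1$, and it applies with $k+1$ in place of $k$ to $x_2=e_k+1.25a+\oh(a)$. Therefore
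$$\frac{\Hb(x_0)\Hb(x_2)}{\Hb(x_1)^2}\to\frac12.$$
For a log-convex function this ratio is at least $1$, so $\Hb$ is not equivalent to one. Finally, the range $t>2a$ contributes at most $\Fb(2a)=\oh(\Hb(x_i))$ to $I^*(x_i)$, and the rest of $I^*$ is log-convex on $[2a,\infty)$. So $\Hb\sim I^*$ is impossible too.\halmos

\noindent{\em Proof of Theorem} \ref{T:stable}.
Let $\Pi_t$ be the measure on $[0,1]$ with $\Pi_t[0,u]=b(tu)/(t\Gb(t))$. By Karamata's theorem, $m(t)\sim t\Gb(t)/(1-\beta)$ and $b(t)\sim\beta m(t)$. Hence $\Pi_t$ converges weakly to $\beta u^{-\beta}\dd u$. We have
$$\int\frac{\e^{t\gamma(t)u}-1}{u}\,\Pi_t(\dd u)=1,\qquad\frac1{C(t)}=t\gamma(t)\int\e^{t\gamma(t)u}\,\Pi_t(\dd u).$$
Integration by parts in \eqref{lambda} gives
\begin{equation}\label{parts}
\int_0^1\e^{\lambda u}u^{-\beta}\dd u=\frac{\e^\lambda}\lambda,\qquad
\int_0^1\e^{\lambda u}u^{1-\beta}\dd u=\frac{\e^\lambda}\lambda\Bigl(1-\frac{1-\beta}\lambda\Bigr).
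\end{equation}
Consequently
\begin{equation}\label{limits}
t\gamma(t)\to\lambda,\qquad C(t)\e^{t\gamma(t)}\to1/\beta.
\end{equation}
Further, $1/\Exp\e^{-sS(t)/t}=1+\int u^{-1}(1-\e^{-su})\,\Pi_t(\dd u)$, so $1+S(t)/t\to Z$ in distribution. The variable $Z-1$ is a subordinator with infinite L\'evy measure, taken at an independent exponential time. Such a subordinator has no atoms at positive times \cite[Theorem 27.4]{Sa}, so $Z$ has none. Therefore
$$\Psi_t(v):=\e^{\gamma(t)tv}\,\Hb_t(tv)\to\Psi(v)$$
uniformly on bounded subsets of $[0,\infty)$.

For large $v$, use Theorem~\ref{T:key} with $h=\epsilon t$ and $y=(v-1)t$. With \eqref{limits}, it gives for small $\epsilon$ and then large $v_0$ that
$$\limsup_{t\to\infty}\sup_{v\ge v_0}|\beta\Psi_t(v)-1|\le K\Bigl(\lambda\epsilon+\frac{\epsilon^{\beta-1}}{\beta\sqrt{v_0-1}}\Bigr).$$
The right side can be made arbitrarily small. Hence $\Psi(v)\to1/\beta$, and $\Psi_t\to\Psi$ uniformly on all of $[0,\infty)$. Since $\Psi_t\ge1$ by \eqref{lund}, also $\Psi_t/\Psi\to1$ uniformly. Integrating over $t$ gives the formula for $\Hb$.

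If $F\in\mathcal F_1$, the proof of Theorem~\ref{T:threshold}(iii) gives \eqref{negl} for some $s>1$. Only $t\le x^{1/s}$ then matters, and there $\Psi(x/t)\to1/\beta$ uniformly.\halmos

\section{Proofs: Evaluation of the Integrals}\label{S:int}

\begin{Lemma}\label{L:curv}
Let $r(t)=-t\gamma''(t)/\gamma'(t)$. In case {\rm (1:1)} of Theorem~\ref{T:four}, $r(t)\sim\beta\nu t^\nu$. In case {\rm (1:2)}, $r(t)\to1+\max(\beta,1)$.
\end{Lemma}

\proof By the implicit function theorem, $\gamma$ is $C^2$ for large $t$, with $\gamma'=-\e^{t\gamma}g/B$. Also $B'=-\gamma'(tB-B_2)$, where $B_2(t)=\int_{(0,t]}u^2\e^{\gamma u}G(\dd u)\in[0,tB]$. Put $z=-t^2\gamma'=t^2g\e^{t\gamma}/B$. Differentiating $\log(-\gamma')$ gives
$$r=-\frac{tg'}g-t\gamma+z+z\Bigl(1-\frac{B_2}{tB}\Bigr).$$
In case (1:1) we have $t^2g\to0$, and in case (1:2) we have $tg\sim\beta\Gb$. So in case (1:1), and in case (1:2) with $\beta\ge1$, \eqref{sv} gives $t\gamma\to0$ and $z\to0$. This proves the claim in those cases.

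In case (1:2) with $\beta<1$, \eqref{limits} gives $z=(tg/\Gb)\,t\gamma\,C\e^{t\gamma}\to\lambda$. The convergence of $\Pi_t$ and \eqref{parts} give $1-B_2/(tB)\to(1-\beta)/\lambda$. Hence $r\to(\beta+1)-\lambda+\lambda+(1-\beta)=2$.\halmos

\noindent{\em Proof of Theorem} \ref{T:four}.
We treat (1:2) and the case $\eta>\nu$ of (1:1) together by Laplace's method. Put $Q(t)=-\gamma'(t)/(\alpha\eta t^{\eta-1})$. Then $-tQ'/Q=r_1$, where $r_1=r+\eta-1$. By Lemma~\ref{L:curv}, $Q$ decreases strictly to $0$ on some $[t_1,\infty)$. For large $x$, therefore, $t_x$ is the unique solution there of $xQ(t)=1$, and $t_x\to\infty$. Substituting $u=\alpha t^\eta$, we get
$$I(x)\sim\int_{u_1}^\infty\ell_1(u)\e^{-\varphi(u)}\dd u,\qquad\varphi(u)=u+x\gamma(t),\qquad\ell_1(u)=\frac{\ell(t)}{\alpha\eta t^{\eta-1}}.$$
Here $\ell_1$ is regularly varying. Since $\varphi'(u)=1-Q(t)/Q(t_x)$, the function $\varphi$ is convex, with its minimum at $u_x=\alpha t_x^\eta$.

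Let $s^2=\eta u_x/r_1(t_x)$. Then $s\to\infty$ and $s=\Oh(\sqrt{u_x})$. Put $u=u_x+sz$. For bounded $z$ we have $\dd\log Q/\dd u=-r_1(t)/(\eta u)=-(1+\oh(1))/s^2$, and so $s\varphi'(u)\to z$. Thus $\varphi(u)-\varphi(u_x)\to z^2/2$ locally uniformly. By convexity, $\varphi(u)-\varphi(u_x)\ge|z|/3$ for all $|z|\ge1$ once $x$ is large.

Next, $|\log(u/u_x)|=\oh(|z|)$ uniformly in $u\ge u_1$. Indeed, for $u\ge u_x/2$ it is at most $2s|z|/u_x$. For $u<u_x/2$ it is $\Oh(\log u_x)$, while $|z|\ge u_x/(2s)$. If $u_1$ is large, Potter's bounds therefore give $\ell_1(u)/\ell_1(u_x)\le2\e^{|z|/6}$ for large $x$. By dominated convergence,
$$I(x)\sim\sqrt{2\pi}\,s\,\ell_1(u_x)\e^{-\varphi(u_x)}=\sqrt{\frac{2\pi}{\alpha\eta\,r_1(t_x)}}\;t_x^{1-\eta/2}f(t_x)\e^{-\gamma(t_x)x}.$$
Both formulas now follow from Lemma~\ref{L:curv} and Theorems~\ref{T:allF} and~\ref{T:stable}.

Three further cases follow from Corollary~\ref{C:rv}. In (1:1) with $\eta\le\nu$, we have $f/\Fb\sim\alpha\eta t^{\eta-1}$ and $(\log M)'\sim g/\Gb\sim\beta\nu t^{\nu-1}$. So $\dd\log\Fb/\dd\log M\to-\theta$, and $\Prob(M(T)>x)$ is regularly varying with index $-\theta$. In (2:1), $\log M(t)\sim\beta t^\nu$. So $\Prob(M(T)>x)\sim\Fb((\beta^{-1}\log x)^{1/\nu})$, which is slowly varying. In (2:2) with $\beta\ge1$, $M$ is increasing and regularly varying with index $\beta$, so $\Prob(M(T)>x)$ has index $-\alpha/\beta$.

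There remains (2:2) with $\beta<1$. On $(\epsilon,\infty)$, the measures $\Prob(T/x\in\dd s)/\Fb(x)$ converge weakly to $\alpha s^{-\alpha-1}\dd s$, and $\Hb_{xs}(x)\to\Prob(Z>1/s)$ uniformly. For $t_1\le t\le\epsilon x$ with $t_1$ large, \eqref{lund} and \eqref{limits} give $\Hb_t(x)\le\e^{2\lambda-\lambda x/(2t)}$. By a dyadic decomposition and Potter's bounds, this range contributes to $\Hb(x)/\Fb(x)$ at most a constant times
$$\sum_{j:\ 2^j\ge1/(2\epsilon)}2^{j(\alpha+1)}\exp\{-\lambda2^{j-1}\},$$
which tends to $0$ with $\epsilon$. Hence $\Hb(x)/\Fb(x)\to\int_0^\infty\Prob(Z>1/s)\,\alpha s^{-\alpha-1}\dd s=\Exp Z^\alpha$.\halmos

\noindent{\em Proof of Corollary} \ref{C:ex}.
Here $\mu=1/2$, $b(t)=2-2/t$ and $t^{-2}=\gamma b(t)+\Oh(\gamma^2\log t)$. Thus
$$\gamma(t)=\frac1{2t^2}+\frac{1+\oh(1)}{2t^3}.$$
Also $\gamma'(t)\sim-t^{-3}$, so $t_x\sim x^{1/3}$. The function $t+x/(2t^2)$ has its minimum $\frac32x^{1/3}$ at $x^{1/3}$, and $t+x\gamma(t)$ exceeds that function by $\frac12+\oh(1)$ whenever $t\sim x^{1/3}$. Hence $t_x+x\gamma(t_x)=\frac32x^{1/3}+\frac12+\oh(1)$, and part (1:2) gives the first equivalence. The second follows from the same Laplace argument with $1/(2t^2)$ in place of $\gamma(t)$.\halmos

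\noindent{\em Proof of Proposition} \ref{P:log}.
Let $A=A(x)=\sup_t\Prob(T\ge t)\Hb_t(x)$. Since $\Hb_t(x)$ is nondecreasing in $t$, we have $\Hb(x)\ge A$. The set of $t$ with $\Hb_t(x)>v$ is a half-line, and $\Prob(T\ge t)\le A/v$ at each of its points. Its $F$-measure is thus at most $A/v$, and
$$A\le\Hb(x)\le\int_0^1\min(1,A/v)\,\dd v=A(1-\log A).$$
So $\log\Hb(x)\sim\log A$.

By \eqref{lund}, $A\ge\e^{-J(x)}$. Given $\epsilon\in(0,1)$, choose $t_1\ge t_0$ with $t\gamma(t)\le\epsilon\Lambda(t)$ for $t\ge t_1$. Then \eqref{lund} also gives
$$A\le\max\bigl(\e^{-(1-\epsilon)J(x)},\ \e^{-\gamma(t_1)(x-t_1)}\bigr).$$
Since $J(x)=\oh(x)$, the formula follows. In the cases listed, either $t\gamma(t)$ is bounded by \eqref{sv} or \eqref{limits}, or $t\gamma(t)=\oh(t)$ and $t=\Oh(\Lambda(t))$.\halmos

\section{Concluding Remarks}\label{S:rem}

\noindent{\bf A)} Theorem~\ref{T:allF} identifies all the tails that RESTART can produce. Fix any $G$ with finite mean and a positive density. Then $\gamma$ is a decreasing bijection of $(0,\infty)$, so $\gamma(T)$ can have any distribution on $(0,\infty)$ with $0$ in its support. Up to asymptotic equivalence, the possible tails $\Hb$ are therefore exactly the heavy-tailed mixtures of exponentials.

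\medskip\noindent{\bf B)} The exponents $\eta/(\beta+\eta)$ and $\alpha/\beta$ in parts (1:2) and (2:2) of Theorem 2.1 of \cite{AFLRS} stop changing at $\beta=1$. For $G\in\mathcal G_2$ with $\beta\le1$ we found $\gamma(t)=t^{-1+\oh(1)}$. If $F\in\mathcal F_1$, Proposition~\ref{P:log} then gives $-\log\Hb(x)=x^{\eta/(1+\eta)+\oh(1)}$. If $F\in\mathcal F_2$, the bounds $\Fb(x)\le\Hb(x)\le\Fb(x^{1-\epsilon})+\Hb_{x^{1-\epsilon}}(x)$ and \eqref{lund} give $\Hb(x)=x^{-\alpha+\oh(1)}$. This last combination is the only one of the four classes in which our sharp formulas need more than membership of the class.

\medskip\noindent{\bf C)} For fixed $h$, Theorem~\ref{T:key} says that the Cram\'er--Lundberg approximation sets in once $y$ is large compared with $t\,m(t)^2$. This cannot be lowered by any power of $t$. In the example of Section~\ref{S:inf} we have $a\,m(a)^2=a^{3-2\sigma+\oh(1)}$, and the steps \eqref{stair} are present at $y\sim a^\zeta$ for every $\zeta\in(1,3-2\sigma)$.

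\medskip\noindent{\bf D)} As in \cite{AFLRS}, repairs take no time here. We have not treated the random repair periods allowed in \cite{JT}.

\end{document}
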